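# Quasi-Optimal Approximant Bases over Skew Polynomial Rings and Faster Decoding in the Rank, Subspace, and Sum-Rank Metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the algebraic complexity of computing approximant bases over the skew polynomial ring $\mathbb F_{q^m}[x;\sigma]$. For a matrix with $a$ rows, at most $a$ columns, and orders summing to $N$, we compute the Popov basis for any shift deterministically in $\tilde O(amN\min\{am,N\}^{\omega-2})$ operations in $\mathbb F_q$. We prove a matching lower bound for algebraic algorithms, and both bounds also hold for interpolation bases. As an application, $\ell$-interleaved Gabidulin codes of length $n$ are decoded in $\tilde O(\ell mn^{\omega-1})$ operations, where the best sub-quadratic decoders had $\ell^\omega$ in place of $\ell$. Lifted interleaved Gabidulin codes and interleaved linearized Reed–Solomon codes are accelerated in the same way. We also show that algebraic decoding of any linear rank-metric or sum-rank-metric code is bounded from below by matrix multiplication.

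## I. Introduction

Let $K=\mathbb F_q$ and $L=\mathbb F_{q^m}$, let $\sigma$ generate $\mathrm{Gal}(L/K)$, and let $R=L[x;\sigma]$ be the ring of skew polynomials, in which $x\alpha=\sigma(\alpha)x$. A left approximant of order $d$ of $A\in R^{a\times b}$ is a row vector $p$ with $pA\equiv0\bmod x^d$. An approximant basis is a basis of the module of these vectors whose degrees are minimal for a given shift.

Bartz, Jerkovits, Puchinger, and Rosenkilde [1, Theorem 11] compute such a basis in $\tilde O(a^{\omega-1}\max\{a,b\}\mathcal M(d))$ operations. Here $\mathcal M(d)$ is the cost of a product in degree $d$, and $\omega$ is an exponent for matrix multiplication. They derive decoders of cost $\tilde O(\ell^\omega\mathcal M(n))$ for $\ell$-interleaved codes. Their bound does not decrease when $A$ has few columns, although this is the situation in decoding. We find the correct dependence on the parameters and carry the gain over to the decoders.

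### A. Main Results

All costs are counted in $K$. We write
$$\mathsf C(a,N):=amN\min\{am,N\}^{\omega-2},\qquad \mathcal M(n):=\mathsf C(1,n).$$
Thus $\mathsf C(a,N)$ is the usual cost of Gaussian elimination on an $am\times N$ matrix over $K$. Up to logarithmic factors, $\mathcal M(n)$ is the best known cost of skew multiplication [4], [5]. All earlier results are evaluated with this $\mathcal M$, so none of the gains below comes from faster multiplication.

For $b\le a$, we compute the shifted Popov approximant basis deterministically in $\tilde O(\mathsf C(a,bd))$ operations (Theorem 6). This improves [1] by a factor of at least $a/b$, and by $(a/b)^{\omega-1}$ if $d\le m$. The columns may have different orders, and the same algorithm computes interpolation bases. A randomized reduction handles $b>a$ (Theorem 7).

These bounds are optimal among algebraic algorithms, meaning those that remain correct when $K$ is extended. For all $a\ge4$ and $bd\ge a$, **the algebraic complexity of a left approximant basis is**
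$$abdm+\mathsf C\big(a,\min\{a,b\}\,d\big),$$
up to logarithmic factors and an arbitrarily small change of $\omega$ (Corollary 19). For $bd<a$, the problem is governed by rectangular matrix multiplication (Remark 20). For right bases, $a$ and $b$ change roles.

**Table I.** Decoding costs, without logarithmic factors (Theorem 9). The transmitted and received subspaces have dimensions $n_t$ and $n_r$.

| Metric | Code class | Best earlier sub-quadratic bound | This paper |
|---|---|---|---|
| Rank | Interleaved Gabidulin | $\ell^\omega mn^{\omega-1}$ [1], [12] | $\ell mn^{\omega-1}$ |
| Subspace | Lifted interleaved Gabidulin | $\ell^\omega\mathcal M(\max\{n_t,n_r\})+\ell mn_r^{\omega-1}$ [1] | $\ell mn_r^{\omega-1}$ |
| Sum-rank | Interleaved linearized Reed–Solomon | $\ell^\omega mn\min\{m,n\}^{\omega-2}$ [2], [3] | $\ell mn\min\{\ell m,n\}^{\omega-2}$ |

**Table II.** Costs of the computational tools, without logarithmic factors.

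| Problem | Earlier bound | This paper |
|---|---|---|
| Approximant basis, $b\le a$ | $\mathsf C(a,ad)$ [1] | $\mathsf C(a,bd)$ |
| Approximant basis, $b>a$ | $(b/a)\,\mathsf C(a,ad)$ [1] | $abdm+\mathsf C(a,ad)$, Monte Carlo |
| Interpolation basis, $N$ points in $L^a$ | $\mathsf C(a,aN)$ [2] | $\mathsf C(a,N)$ |

Theorem 21 is a lower bound for decoding itself. It matches the first and third rows of Table I when $\ell$ is bounded, the rate is constant, and the blocks have length $\Theta(m)$. We do not prove that the decoders are optimal for all parameters.

### B. The Studied Codes and Their History

Loidreau and Overbeck [10] first decoded interleaved Gabidulin codes beyond half the minimum distance. Shift-register synthesis does this in $O(\ell n^2)$ operations in $L$ [11], or in $\tilde O(\ell^\omega\mathcal M(n))$ operations by divide and conquer [12]. Wachter-Zeh and Zeh [8] gave a list decoder consisting of an interpolation step and a root-finding step. Bartz and Wachter-Zeh [9] extended it to subspace codes, and [1] accelerated both.

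Linearized Reed–Solomon codes are due to Martínez-Peñas [13] and can be decoded in $\tilde O(\mathcal M(n))$ operations [1], [14]. Bartz and Puchinger [3] gave an interpolation-based decoder for their interleaved version.

### C. History of Computational Tools

The algorithm of [1] is a skew version of PM-Basis [15]. Bartz, Jerkovits, and Rosenkilde [2] reached the same interpolation cost by another method, and left open whether $\ell^\omega$ can be lowered to $\ell^{\omega-1}$. Since $\mathsf C(\ell,n)\le\ell^{\omega-1}\mathcal M(n)$, Theorem 6 answers this. For $n\le m$ it lowers the factor to $\ell$.

Our algorithms build on methods for ordinary polynomials. Partial linearization is due to Storjohann [16] and was developed in [17], [19]. Finding the pivot degrees recursively, and the Popov basis afterwards, is the strategy of Jeannerod, Neiger, Schost, and Villard [18]. Section IV-B is a skew version of the kernel algorithm of Zhou, Labahn, and Storjohann [20]. Two further steps make these methods apply to decoding: a splitting of the evaluation constraints into small cyclic modules (Lemma 4), and a truncation of the root-finding shift (Lemma 13).

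The lower bounds use Strassen's extraction of quadratic parts [21] and Schönhage's asymptotic sum inequality [23]. Lemma 17 is a matrix version of the lower bound of Chen and Ye [7] for skew multiplication. Bürgisser, Karpinski, and Lickteig [22] proved lower bounds of a similar kind for linear algebra problems whose output is not unique. Completing a partial matrix product by randomly permuted copies is also a known device, see [24].

### D. Reader's Guide

Section II collects known facts. Section III treats approximant and interpolation bases, and Section IV applies them to decoding. Section V contains the lower bounds, whose proofs do not depend on Section IV.

## II. Preliminaries

### A. Cost Model

We count arithmetic operations and zero tests in $K$, but not operations on indices and shifts. Elements of $L$ are written in a normal basis, so powers of $\sigma$ are cyclic shifts. Constants depending only on $q$ and $m$ are taken as given. The notation $\tilde O$ hides logarithmic factors in the size parameters.

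We fix $\omega\in(2,3]$ such that a bilinear algorithm over $K$ multiplies $n\times n$ matrices in $O(n^\omega)$ operations. Such an algorithm works over every $K$-algebra, including $R$. The infimum of these exponents is $\omega_0$.

Changing an argument of $\mathsf C$ by a constant factor changes its value by a constant factor. Moreover,
$$\mathsf C(a,ah)=a^\omega\mathcal M(h),\qquad\text{and}\qquad \mathsf C(a,N)/(aN)\ \text{ is non-decreasing in $a$ and $N$.}\tag{1}$$
For an integer vector $s$, we write $|s|$ for the sum of its entries.

### B. Skew Polynomials

The ring $R$ is a left and right Euclidean domain, so submodules of $R^a$ are free of rank at most $a$. The ideal $x^dR=Rx^d$ is two-sided.

The map $\sum f_ix^i\mapsto\sum\sigma^{-i}(f_i)x^i$ is a degree-preserving anti-isomorphism from $L[x;\sigma]$ to $L[x;\sigma^{-1}]$. Together with transposition, it turns right problems for $\sigma$ into left problems for $\sigma^{-1}$. Since we allow every generator $\sigma$, each result for left modules also holds for right modules.

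### C. Evaluations of Skew Polynomials

Call $c\in(L^*)^n$ *admissible* if any two entries are equal or have different norms over $K$. Let $E_c$ be $L^n$ with the left $R$-module structure
$$x\cdot(u_1,\dots,u_n)=\big(c_1\sigma(u_1),\dots,c_n\sigma(u_n)\big).$$
The entries of $f\cdot u$ are the generalized operator evaluations of $f$. Ordinary operator evaluation is the case $c_j=1$.

Call $\beta\in E_c$ *independent* if entries $\beta_j$ that share the same value $c_j$ are $K$-linearly independent. By skew Lagrange interpolation [13], [14], [26], the map $f\mapsto f\cdot\beta$ then induces an isomorphism
$$R/RG\cong E_c\tag{2}$$
for a monic polynomial $G$ of degree $n$.

### D. Cost of Operations with Skew Polynomials

The next bound is due to [5] for $h\ge m$ and to [4] for $h<m$. Since [4] states it for the Frobenius automorphism, we recall the argument in a form that covers every $\sigma$.

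**Lemma 1.** *Skew polynomials of degree at most $h\ge1$ can be multiplied deterministically in $\tilde O(\mathcal M(h))$ operations.*

*Proof.* Give $K^m$ the componentwise product, and let $\sigma$ act on it by $(\sigma u)_i=u_{i+1}$, with indices modulo $m$. Couveignes and Ezome [6] show that there are $O(\log 2m)$ pairs of $K$-linear maps $\alpha_\nu:L\to K^m$ and $\gamma_\nu:K^m\to L$ that commute with the Galois group and satisfy $uv=\sum_\nu\gamma_\nu(\alpha_\nu(u)\alpha_\nu(v))$. These maps are cyclic convolutions and cost $\tilde O(m)$. Applied to coefficients, they reduce a product in $R$ to $O(\log 2m)$ products in $K^m[x;\sigma]$.

The latter ring is isomorphic to the ring of $m$-periodic upper triangular $\mathbb Z\times\mathbb Z$ band matrices: the entry $(i,i+j)$ of the matrix of $f$ is $(f_j)_i$. For $h\le m$, one period of a product takes $O(m/h)$ products of $h\times h$ blocks. For $h\ge m$, it is a product of $m\times m$ ordinary polynomial matrices of degree $O(h/m)$. ∎

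In particular, a product in $L$ costs $\tilde O(m)$. So does an inversion, since the product of the other conjugates of an element can be formed by doubling.

We use two results of [1], both deterministic reductions to multiplication.

* **(F1)** For any shift, an ordered weak Popov approximant basis of order $h$ of an $O(a)\times O(a)$ matrix can be computed in $\tilde O(a^\omega\mathcal M(h))$ operations [1, Theorem 11].
* **(F2)** Division in degree $O(n)$, computing $G$ in (2), and applying (2) in either direction cost $\tilde O(\mathcal M(n))$ [1, Section II-D and Theorems 30–32].

The theorems in (F2) are stated for the remainder evaluation $f[\cdot]$ at P-independent points. They apply because $(f\cdot\beta)_j=f[c_j\sigma(\beta_j)/\beta_j]\,\beta_j$, and P-independence means $\deg G=n$.

## III. Approximant and Interpolation Bases over $\mathbb F_{q^m}[x;\sigma]$

### A. Modules and Matrices over Skew Polynomial Rings

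For a shift $s\in\mathbb Z^a$ and $p\in R^a$, let $\deg_sp=\max_i(\deg p_i+s_i)$. For a matrix $B$ with non-zero rows, let $t=\operatorname{rdeg}_sB$ list the $s$-degrees of the rows. We call $B$ *$s$-reduced* if $\deg_s(\lambda B)=\deg_t\lambda$ for all $\lambda$.

In that case, the vectors of $s$-degree less than $k$ in the row space are generated by the rows with $t_i<k$. They form an $L$-space of dimension $\sum_i\max\{0,k-t_i\}$. Hence all $s$-reduced bases of a module have the same degrees up to order.

Order the monomials $x^ue_i$ lexicographically by $(u+s_i,i)$. A square matrix is in *$s$-ordered weak Popov form* if, for each $i$, the leading monomial of row $i$ has the form $x^{\delta_i}e_i$. The following is [1, Lemma 1].

**Lemma 2.** *Let $B$ be such a matrix and $t=s+\delta$. If $\lambda$ has $t$-leading monomial $x^ue_i$, then $\lambda B$ has $s$-leading monomial $x^{u+\delta_i}e_i$. In particular, $B$ is $s$-reduced.*

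*Proof.* This is clear if $\lambda$ has one term. The general case follows because $x^ue_i\mapsto x^{u+\delta_i}e_i$ is strictly increasing from the $t$-order to the $s$-order. ∎

Let $\Lambda\subseteq R^a$ be a left submodule of finite codimension over $L$. Let $\delta_i$ be the least $u$ such that $x^ue_i$ is the leading monomial of an element of $\Lambda$. We call $\delta$ the *$s$-pivot degree* of $\Lambda$. The *standard monomials* $x^ue_i$ with $u<\delta_i$ form an $L$-basis of $R^a/\Lambda$, so $|\delta|=\dim_L R^a/\Lambda$.

For each $i$, exactly one element of $\Lambda$ equals $x^{\delta_i}e_i$ plus a combination of standard monomials. These elements are the rows of the *$s$-Popov basis* of $\Lambda$, which is in $s$-ordered weak Popov form. We store it as $\delta$ together with the $a\times|\delta|$ matrix of coefficients.

### B. A Common Computational Problem

**Problem 3 (Relation Basis).** Let $V$ be a left $R$-module of dimension $N\ge1$ over $L$, of one of two types:

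* **(A)** $V=\bigoplus_{j=1}^bR/Rx^{d_j}$, where $b\le a$ and $N=\sum d_j$.
* **(E)** $V=E_c$, where $c$ is admissible and no value occurs in $c$ more than $am$ times.

Given a column $v\in V^a$ and $s\in\mathbb Z^a$, find the $s$-Popov basis of $\Lambda(v):=\{p\in R^{1\times a}:pv=0\}$.

In type (A), the $v_i$ are the rows of an $a\times b$ matrix and $\Lambda(v)$ is its module of approximants. In type (E), each coordinate gives an interpolation point in $L^a\cong K^{am}$.

The limit $am$ is no restriction. The points that share a value $c_j$ can be replaced by a $K$-basis of their span without changing $\Lambda(v)$, and this elimination costs $O(\mathsf C(a,N))$ in total.

### C. A New Algorithm for Relation Bases

We first rewrite the constraints as $O(a)$ congruences of order $O(N/a)$.

**Lemma 4.** *Let $N\ge a$, $h=\lceil N/a\rceil$, and $\bar v\in V^{\bar a}$ with $\bar a\le3a$. In $\tilde O(a^2\mathcal M(h))$ operations, one can compute $W\in R^{\bar a\times g}$ and a diagonal $\Gamma\in R^{g\times g}$, with $g\le2a$ and degrees less than $2h$, such that the following holds whenever $\deg p<h$.*

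1. *The element $p\bar v$ can be obtained from $pW$ in $\tilde O(a\mathcal M(h))$ operations.*
2. *We have $p\bar v=0$ if and only if $pW+z\Gamma\equiv0\bmod x^{2h}$ for some $z$ with $\deg z<h$. Such a $z$ is unique.*

*Proof.* *Type (A).* Write $f_{[u]}$ for the coefficient of $x^u$ in $f$, with $f_{[u]}=0$ for $u<0$. For each $j$ and each positive $k\in\{d_j,d_j-h,d_j-2h,\dots\}$, give $W$ a column with entries
$$W_{i,(j,k)}=\sum_{u=0}^{2h-1}(\bar v_{ij})_{[k-2h+u]}\,x^u .$$
There are $\sum_j\lceil d_j/h\rceil\le2a$ columns. For $0\le u<h$, the multiplication rule gives
$$\big((pW)_{(j,k)}\big)_{[h+u]}=\sum_i\sum_{l<h}(p_i)_{[l]}\,\sigma^l\big((\bar v_{ij})_{[k-h+u-l]}\big)=\big((p\bar v)_j\big)_{[k-h+u]} .$$
So the coefficients of degrees $h,\dots,2h-1$ of $pW$ list all coefficients of $p\bar v$. Both claims hold with $\Gamma=I$.

*Type (E).* List the coordinates so that equal values $c_j$ are consecutive, and distribute them cyclically among $a$ groups. Group $k$ receives $n_k$ coordinates, where $\lfloor N/a\rfloor\le n_k\le h$, and it receives each value at most $m$ times. We can therefore form an independent vector for each group from elements of the normal basis. By (2),
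$$V\cong\bigoplus_{k=1}^aR/RG_k,\qquad\deg G_k=n_k .$$
Let $W_{ik}$, of degree less than $n_k$, be the $k$-th component of $\bar v_i$, and let $\Gamma=\operatorname{diag}(G_k)$. The cost bound and the first claim follow from (F2).

We have $p\bar v=0$ if and only if $pW+z\Gamma=0$ for some $z$. This $z$ is unique and has degree less than $h$. Whenever $\deg z<h$, the vector $pW+z\Gamma$ has degree less than $2h$, so the equation is equivalent to the congruence. ∎

**Lemma 5.** *In the setting of Problem 3, each of the following costs $\tilde O(\mathsf C(a,N))$:*

1. *computing $Pv$, where $P$ is the Popov basis of any submodule whose pivot degree $\delta$ satisfies $|\delta|\le N$;*
2. *computing the $s$-Popov basis of $\Lambda(v)$ when its $s$-pivot degree $\delta$ is known.*

*Proof.* Multiplying an element of $V$ by $x^u$, with $u\le N$, takes $\tilde O(N)$ operations in $L$. In type (E), the products $c_j\sigma(c_j)\cdots\sigma^{u-1}(c_j)$ are formed by doubling. Compute $y_i=x^{\delta_i}v_i$ for all $i$. In the second task, the vectors $x^uv_k$ with $u<\delta_k$ are an $L$-basis of $\sum_kRv_k$, and we must express each $y_i$ in this basis.

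Suppose that $N<a$. Write down all $x^uv_k$ with $u<\delta_k$. The first task is a matrix product over $L$. The second is a linear system of size at most $N$ with $a$ right-hand sides. Both take $O(aN^{\omega-1})$ operations in $L$, as required.

Now let $N\ge a$ and $h=\lceil N/a\rceil$. By (1), $a^\omega\mathcal M(h)=O(\mathsf C(a,N))$. Let $\bar v$ consist of the at most $2a$ vectors $x^{jh}v_k$ with $0\le jh<\delta_k$, followed by $y_1,\dots,y_a$. Apply Lemma 4 to $\bar v$. Every combination of standard monomials can be written uniquely as $\sum_{k,j}\pi_{kj}x^{jh}e_k$ with
$$\deg\pi_{kj}<\lambda_{kj}:=\min\{h,\delta_k-jh\}.$$

For the first task, this expansion gives $Pv=\bar P\bar v$ with $\deg\bar P<h$. Compute $\bar PW$ and apply the first claim of Lemma 4 to each row.

For the second task, let $S$ be the $L$-space of vectors $(\pi,\gamma,z)$ such that
$$(\pi,\gamma)W+z\Gamma\equiv0\bmod x^{2h},\qquad\deg\pi_{kj}<\lambda_{kj},\quad\gamma\in L^a,\quad\deg z<h .$$
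By Lemma 4 and the basis property above, the projection $(\pi,\gamma,z)\mapsto\gamma$ is a bijection from $S$ to $L^a$.

Give the three blocks the shifts $-\lambda_{kj}$, $-1$, and $-h$. Then $S$ is the set of approximants of $\binom W\Gamma$ of order $2h$ that have negative shifted degree. Every non-zero element of $S$ has $\gamma\ne0$, so its shifted degree is exactly $-1$. Hence the rows of negative degree in the approximant basis given by (F1) form an $L$-basis of $S$.

The $\gamma$-parts of these rows form an invertible $a\times a$ matrix over $L$. Multiplying the rows by its inverse takes $O(a^\omega h)$ operations in $L$. Row $i$ then gives the Popov row $x^{\delta_i}e_i+\sum\pi_{kj}x^{jh}e_k$. ∎

For $N>1$, the module $V$ has a submodule $V'$ of dimension $\lfloor N/2\rfloor$ such that $V'$ and $V/V'$ are of the same type as $V$. In type (E), take a subset of the coordinates. In type (A), choose $0\le d_j'\le d_j$ with sum $\lceil N/2\rceil$ and take $V'=\bigoplus Rx^{d'_j}/Rx^{d_j}$. Right division by $x^{d'_j}$ identifies the $j$-th summand with $R/Rx^{d_j-d_j'}$.

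> **Algorithm 1: SkewPopovBasis$(V,v,s)$**
>
> *Input:* an instance of Problem 3. *Output:* the $s$-Popov basis of $\Lambda(v)$ and its pivot degree.
>
> 1. If $v=0$, return $(I,0)$.
> 2. If $N=1$, let $i$ minimize $(s_i,i)$ subject to $v_i\ne0$. Set $\delta\leftarrow e_i$ and go to Step 6.
> 3. $(P_1,\delta^{(1)})\leftarrow$ SkewPopovBasis$(V/V',\,v\bmod V',\,s)$.
> 4. $(P_2,\delta^{(2)})\leftarrow$ SkewPopovBasis$(V',\,P_1v,\,s+\delta^{(1)})$.
> 5. $\delta\leftarrow\delta^{(1)}+\delta^{(2)}$.
> 6. Compute $P$ from $\delta$ by Lemma 5 and return $(P,\delta)$.

**Theorem 6.** *Algorithm 1 solves Problem 3 deterministically in $\tilde O(\mathsf C(a,N))$ operations in $K$.*

*Proof.* If $N=1$ and $v\ne0$, there is one standard monomial, namely the least one with non-zero image in $V$. Step 2 finds it.

For $N>1$, the entries of $P_1v$ lie in $V'$. Every element of $\Lambda(v)$ has the form $\lambda P_1$, and $\lambda P_1\in\Lambda(v)$ if and only if $\lambda\in\Lambda(P_1v)$. By Lemma 2, the leading monomials of $\Lambda(v)$ are the $x^ue_i$ with $u\ge\delta_i^{(1)}+\delta_i^{(2)}$. So Step 5 gives the pivot degree, and Step 6 is correct.

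By Lemma 5, a call of dimension $N'$ costs $\tilde O(\mathsf C(a,N'))$ outside its recursive calls. The dimensions on one level of the recursion sum to at most $N$. By (1), each of the $O(\log 2N)$ levels costs $\tilde O(\mathsf C(a,N))$. ∎

Appending zero rows to a matrix only appends an identity block to its Popov basis. So Theorem 6 also covers $b>a$, at cost $\tilde O(\mathsf C(b,N))$. For a uniform order, random compression does better.

**Theorem 7.** *Let $A\in R^{a\times b}$ with $b>a$. A randomized algorithm computes its $s$-Popov approximant basis of order $d$ in $\tilde O(abdm+\mathsf C(a,ad))$ operations, with error probability at most $q^{-am}$.*

*Proof.* Choose a uniformly random Toeplitz matrix $T\in L^{b\times2a}$ and return the basis for $AT$. The coefficient of $x^k$ in $AT$ is $A_{[k]}\sigma^k(T)$, so $AT\bmod x^d$ takes $ad$ convolutions over $L$ of length $O(b)$. This gives the cost.

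The approximants of $A$ depend only on the right module $U\subseteq(R/x^dR)^a$ generated by its columns. This module is the image of a submodule of $R^a$, so it has at most $a$ generators. Hence $U/Ux$ has right $L$-dimension $\rho\le a$. The columns of $A$ have a coordinate matrix $Y\in L^{\rho\times b}$ of rank $\rho$ in this space.

Let $U'$ be generated by the columns of $AT$. If $YT$ has rank $\rho$, then $U=U'+Ux$, and iterating gives $U=U'+Ux^d=U'$. The output is then correct.

For any non-zero $y\in L^b$, the linear map $T\mapsto yT$ from Toeplitz matrices to $L^{2a}$ is triangular and surjective. Thus each non-zero $z\in L^\rho$ satisfies $zYT=0$ with probability $q^{-2am}$. A union bound over $z$ finishes the proof. ∎

## IV. Fast Decoding of Rank-Metric, Subspace, and Sum-Rank-Metric Codes

### A. The Computational Problem and Its Relation to Decoding

We treat the two decoding steps together, because our root finding uses the Popov form produced by the interpolation.

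**Problem 8 (Interpolation and Root Finding).** Let $a=\ell+1$, and let $V$ be of type (E) and dimension $N$. We are given $v=(v_0,\dots,v_\ell)^\top\in V^a$ and positive integers $D,k_1,\dots,k_\ell$. Put $w=(0,k_1-1,\dots,k_\ell-1)$ and
$$\mathcal Q=\{Q\in\Lambda(v):\deg_wQ<D\},$$
$$\mathcal F=\Big\{f\in R^\ell:\ \deg f_j<k_j\text{ for all }j,\quad Q_0+\sum_{j=1}^{\ell}Q_jf_j=0\text{ for all }Q\in\mathcal Q\Big\}.$$
Decide whether $\mathcal F$ is empty. If it is not, find vectors $f^*,g_\nu$ and integers $\mu_\nu$ such that $\mathcal F$ consists, without repetition, of the vectors $f^*+\sum_\nu g_\nu\lambda_\nu$ with $\deg\lambda_\nu\le\mu_\nu$.

The vectors $g_\nu x^j$ with $0\le j\le\mu_\nu$ form a right $L$-basis of $\mathcal F-f^*$. We do not write out these shifted copies. As in earlier work, the cost excludes enumerating $\mathcal F$, which can be exponentially large.

In an interleaved linearized Reed–Solomon code, a message $f$ is encoded as the matrix with rows $f_j\cdot\beta$, for a fixed independent $\beta\in E_c$. Coordinates with equal $c_j$ form a block, and the sum-rank weight adds the $K$-ranks of the blocks. Interleaved Gabidulin codes are the case $c=(1,\dots,1)$. The three decoders compute $\mathcal F$ for
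$$D=\Big\lceil\frac{N+1+|w|}{\ell+1}\Big\rceil$$
and the following inputs, where $\bar k$ is the mean of the $k_j$.

* *Rank and sum-rank metric* [8], [3]. Here $N=n$, $v_0=\beta$, and $v_1,\dots,v_\ell$ are the received rows. The set $\mathcal F$ contains every message whose codeword is at distance less than $\frac{\ell}{\ell+1}(n-\bar k+1)$ from the received word.
* *Subspace metric* [9]. Here $N=n_r$, $c=(1,\dots,1)$, and the interpolation points are a basis of the received space. The set $\mathcal F$ contains the transmitted message after $\gamma$ insertions and $\Delta$ deletions if $\gamma+\ell\Delta<\ell(n_t-\bar k+1)$.

The corresponding unique decoders report failure unless $|\mathcal F|=1$. We compute the same set $\mathcal F$, so decoding radii and failure probabilities are unchanged.

**Theorem 9.** *These decoders can be implemented deterministically with the following numbers of operations in $\mathbb F_q$:*

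* $\tilde O(\ell mn^{\omega-1})$ *for interleaved Gabidulin codes;*
* $\tilde O(\ell mn_r^{\omega-1})$ *for lifted interleaved Gabidulin codes;*
* $\tilde O(\ell mn\min\{\ell m,n\}^{\omega-2})$ *for interleaved linearized Reed–Solomon codes.*

*Proof.* Theorem 14 below solves Problem 8 in $\tilde O(\mathsf C(\ell+1,N))$ operations. In the first two cases, $N\le(\ell+1)m$. ∎

### B. An Algorithm for Kernel Bases

We begin with products of matrices whose degrees are unbalanced.

**Lemma 10.** *Let $X$ and $Y$ have at most $a\le N$ rows and columns. Let $s\ge0$ bound the row degrees of $Y$, with $|s|\le N$. Suppose that the $s$-degrees of the non-zero rows of $X$ sum to at most $N$. Then $XY$ can be computed in $\tilde O(\mathsf C(a,N))$ operations.*

*Proof.* Let $h=\lceil N/a\rceil$. Divide the inner indices $j$ into $O(\log 2a)$ classes: $s_j<H$ for $H=h$, and $H/2\le s_j<H$ for $H=2h,4h,\dots$. We compute the contribution of each non-empty class separately.

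Such a class has $H\le2N$ and contains at most $2N/H$ indices. At most $2N/H$ rows of $X$ are non-zero on it. For the first class, these bounds follow from $a\le2N/h$. For the others, they follow from the two degree sums.

Write each of these rows, restricted to the class, as $\sum_ix^{iH}X_i$ with $\deg X_i<H$. This produces at most $3N/H$ pieces in total. With $a'=\lceil N/H\rceil\le a$, multiplying all pieces by the relevant rows of $Y$ takes $O(a/a')$ square products of size $a'$ and degree less than $H$. By (1), this costs $\tilde O((a/a')\mathsf C(a',N))\subseteq\tilde O(\mathsf C(a,N))$. Reassembling the rows takes $O(aN)$ operations in $L$. ∎

For the rest of this subsection, let $F\in R^{a\times b}$ have row degrees bounded by $s\ge0$. Then $\deg(pF)\le\deg_sp$ for all $p$.

**Lemma 11.** *Let $P$ be the $s$-Popov approximant basis of $F$ of order $\tau\ge1$. Let $P_{\rm lo}$ consist of its rows of $s$-degree less than $\tau$, and $P_{\rm hi}$ of the other $a'$ rows. Put $t=\operatorname{rdeg}_sP_{\rm hi}-(\tau,\dots,\tau)$. Then $P_{\rm lo}F=0$, and*
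$$a'\le b+|s|/\tau,\qquad|\operatorname{rdeg}_sP_{\rm lo}|+|t|\le|s|.\tag{3}$$
*Every $s$-reduced basis $Z$ of the left kernel of $F$ satisfies $|\operatorname{rdeg}_sZ|\le|s|$. If $\tau>|s|$, then $P_{\rm lo}$ is such a basis.*

*Proof.* The matrix $P_{\rm lo}F$ has degree less than $\tau$ and is divisible by $x^\tau$, so it is zero. Let $\rho\le b$ be the rank of the row module of $F$. The kernel has rank $a-\rho$, so $a'\ge\rho$.

The image of the row module modulo $x^\tau$ has $\rho$ generators, each annihilated by $x^\tau$. Hence the pivot degree of $P$ satisfies $|\delta|\le\rho\tau$, and
$$|\operatorname{rdeg}_sP_{\rm lo}|+|t|+a'\tau=|s|+|\delta|\le|s|+\rho\tau .$$
This gives (3).

If $\tau$ exceeds the $s$-degrees of some kernel basis, then $P_{\rm lo}$ generates the kernel, because $P$ is reduced. So (3) bounds the degree sum of one reduced kernel basis, and therefore of all of them. In particular, every $\tau>|s|$ is large enough. ∎

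> **Algorithm 2: SkewKernel$(F,s)$**
>
> *Input:* $F$ and $s$ as above, with $a,b,|s|\le N$ for a fixed $N$. *Output:* an $s$-reduced left kernel basis of $F$.
>
> 1. If $a=0$ or $b=0$, return $I_a$.
> 2. Set $\tau\leftarrow\lfloor N/b\rfloor+1$. Compute $P_{\rm lo},P_{\rm hi},t$ by Theorem 6.
> 3. If $b=1$, return $P_{\rm lo}$.
> 4. Write $P_{\rm hi}F=[G_1\ G_2]\,x^\tau$, where $G_1$ has $\lceil b/2\rceil$ columns.
> 5. $Z_1\leftarrow$ SkewKernel$(G_1,t)$ and $t'\leftarrow\operatorname{rdeg}_tZ_1$.
> 6. $Z_2\leftarrow$ SkewKernel$(Z_1G_2,t')$.
> 7. Return the rows of $P_{\rm lo}$ and of $(Z_2Z_1)P_{\rm hi}$.

**Theorem 12.** *Algorithm 2 returns an $s$-reduced kernel basis in $\tilde O(\mathsf C(\max\{a,b\},N))$ operations.*

*Proof.* The row degrees of $[G_1\ G_2]$ are at most $t$, and those of $Z_1G_2$ are at most $t'$. Lemma 11 gives $|t'|\le|t|\le N$, so the recursive calls are valid. It also justifies Step 3.

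Every kernel vector is an approximant, hence of the form $\lambda P_{\rm lo}+\lambda'P_{\rm hi}$. Such a vector is in the kernel if and only if $\lambda'[G_1\ G_2]=0$, that is, $\lambda'=\lambda''Z_2Z_1$ for some $\lambda''$. So the output generates the kernel. The degree identities for $P$, $Z_1$, and $Z_2$, applied in turn, show that it is $s$-reduced.

Step 2 has total order $b\tau\le2N$. The products $P_{\rm hi}F$, $Z_1G_2$, $Z_2Z_1$, and $(Z_2Z_1)P_{\rm hi}$ satisfy Lemma 10 with $3N$ in place of $N$. The respective shifts are $s$, $t$, $t'$, and $\operatorname{rdeg}_sP_{\rm hi}$. Thus a call costs $\tilde O(\mathsf C(\max\{a,b\},N))$ outside the recursion.

By (3), both recursive calls have at most $2b$ rows. At depth $j$, where $1\le j\le\lceil\log_2b\rceil$, there are therefore at most $2^j$ calls, each with $O(b/2^j)$ rows and columns. By (1), they cost $\tilde O(\mathsf C(b,N))$ together. ∎

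### C. A New Algorithm for the Root-Finding Step

Let $P$ be the $w$-Popov basis of $\Lambda(v)$ in Problem 8, with pivot degree $\delta$. Let $I=\{i:\delta_i+w_i<D\}$. The rows $P_I$ lie in $\mathcal Q$, and their span contains $\mathcal Q$. Thus $f\in\mathcal F$ if and only if the column vector $(1,f)$ lies in
$$\mathcal H=\{g\in R^{a\times1}:P_Ig=0,\ \deg g_j\le w_j\text{ for all }j\}.$$
Partition the indices $0,\dots,\ell$ into
$$U=\{j:w_j\ge D\},\qquad I_0=\{j\notin U:\delta_j=0\},\qquad J=\{j\notin U:\delta_j>0\}.$$
Then $I_0\subseteq I$ and $|J|\le\min\{a,N\}$. The columns of $P_I$ indexed by $U$ are zero, and those indexed by $I_0$ are unit vectors. So $P_Ig=0$ is equivalent to
$$P_{I\cap J,J}\,g_J=0,\qquad g_{I_0}=-P_{I_0,J}\,g_J.\tag{4}$$

The degree constraints correspond to the shift $(D-w_j)_{j\in J}$, whose sum can be much larger than $N$. We replace it by
$$s_j=\min\{\delta_j,\,D-w_j\}\qquad(j\in J).$$
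This shift is positive, bounds the column degrees of $P_{I,J}$, and satisfies $|s|\le N$.

**Lemma 13.** *Suppose that $P_Ig=0$. Then $\deg g_j\le w_j$ for all $j\notin U$ if and only if $\deg_sg_J\le D$.*

*Proof.* The forward direction follows from $s_j\le D-w_j$. Conversely, let $\deg_sg_J\le D$. For $j\in J\setminus I$, we have $s_j=D-w_j$, and hence $\deg g_j\le w_j$.

Suppose that $\mu=\max_{j\notin U}(\deg g_j-w_j)$ is positive, and let $i$ be the least index attaining it. Then $i\in I$. For $j\notin U$, we have
$$\deg P_{ij}+w_j\le\delta_i+w_i,\qquad\deg g_j-w_j\le\mu .$$
The first inequality is strict for $j>i$, the second is strict for $j<i$, and both are equalities for $j=i$. So $P_{ii}g_i$ is the only term of largest degree in $\sum_jP_{ij}g_j$. This contradicts $P_Ig=0$. ∎

> **Algorithm 3: Interpolation and Root Finding**
>
> *Input:* an instance of Problem 8. *Output:* its solution.
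>
> 1. Compute $P$ by Algorithm 1, and form $I,U,I_0,J,s$.
> 2. Compute an $s$-reduced right kernel basis of $P_{I\cap J,J}$ by Algorithm 2. Keep the columns of $s$-degree $t_\nu\le D$, and set $\mu_\nu=D-t_\nu$.
> 3. Extend these columns to vectors $g_\nu\in R^a$ by (4), with zeros on $U$. For each $j\in U$, add the vector $e_j$ with degree bound $\mu=w_j$.
> 4. If entry $0$ of every $g_\nu$ is zero, return "empty".
> 5. Remove a vector with non-zero entry $0$, and scale it on the right to the form $(1,f^*)$. Subtract right multiples of it to clear entry $0$ of the other vectors.
> 6. Return $f^*$, the remaining $g_\nu$ without entry $0$, and their bounds $\mu_\nu$.

**Theorem 14.** *Algorithm 3 solves Problem 8 deterministically in $\tilde O(\mathsf C(\ell+1,N))$ operations, for all $D$ and $k_1,\dots,k_\ell$.*

*Proof.* By (4), Lemma 13, and reducedness, after Step 3 the space $\mathcal H$ consists, without repetition, of the sums $\sum g_\nu\lambda_\nu$ with $\deg\lambda_\nu\le\mu_\nu$.

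Since $w_0=0$, entry $0$ of every vector in $\mathcal H$ is constant. If this entry is non-zero for $g_\nu$, then $g_\nu x\notin\mathcal H$, so $\mu_\nu=0$. Step 5 is therefore an invertible $L$-linear change among generators with $\mu_\nu=0$. It yields exactly the elements of $\mathcal H$ whose entry $0$ equals $1$.

Steps 1 and 2 have the stated cost by Theorems 6 and 12. In Step 3, apply the right version of Lemma 10 to blocks of $\min\{a,N\}$ rows of $P_{I_0,J}$. Its hypothesis holds because $\sum t_\nu\le N$ by Lemma 11, and the total cost is $\tilde O(\mathsf C(a,N))$ by (1).

The vectors changed in Step 5 have $t_\nu=D$. There are at most $N/D$ of them, and their entries have degree less than $D$. This step takes $O(aN)$ operations in $L$. ∎

## V. Lower Bounds

### A. The Algebraic Model

For $e$ coprime to $m$, put $K_e=\mathbb F_{q^e}$. Then $L\otimes_KK_e$ is a cyclic field extension of $K_e$ with generator $\sigma\otimes1$ and the same normal basis. All our problems therefore make sense over $K_e$.

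Once the sizes, the shift, and the module $V$ or the code are fixed, an algorithm is a finite computation tree over $K$. Its steps read inputs, draw uniformly random field elements, perform arithmetic, or test for zero. Its cost is its depth.

**Definition 15.** An algorithm is *algebraic* if, for every $e$ coprime to $m$, the same tree run over $K_e$ is correct with probability at least $2/3$.

The algorithms above are algebraic, as are those of [1]. They use only the cyclic structure of $L/K$ and identities that persist under extension of scalars. The definition excludes methods such as table look-up or the use of $z^q=z$.

Suppose that the input is a polynomial function of some parameters. Treating the parameters and the random elements as indeterminates determines one path in the tree, the *generic path*. By the Schwartz–Zippel lemma, all but a fraction $O(q^{-e})$ of their values in $K_e$ follow this path. In particular, an algebraic algorithm does not divide by zero on it, and its outputs are rational functions. By the same lemma, a polynomial relation between parameters and outputs holds identically on this path if it holds with probability bounded away from zero for infinitely many $e$.

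Ranks of bilinear maps are taken over the algebraic closure $\bar K$, and $\operatorname{brk}$ denotes border rank. We write $\langle n_1,n_2,n_3\rangle$ for the product of an $n_1\times n_2$ and an $n_2\times n_3$ matrix, and $k\odot\langle n_1,n_2,n_3\rangle$ for $k$ independent copies. The asymptotic sum inequality [23] gives
$$\operatorname{brk}\big(k\odot\langle n,n,n\rangle\big)\ge kn^{\omega_0}.\tag{5}$$

**Lemma 16** (Strassen [21])**.** *Run a straight-line program of length $\mathsf T$ on inputs that are affine functions of variables $z$ over $\bar K$. Suppose that no divisor vanishes at $z=0$. Then the quadratic Taylor parts of all results lie in the span of $\mathsf T$ products of two linear forms. A bilinear map whose coordinates lie in this span has rank at most $2\mathsf T$.*

*Proof.* Let subscripts denote homogeneous parts. We have $(uv)_2=u_0v_2+u_2v_0+u_1v_1$. For $y=u/v$, we have $y_2=(u_2-y_0v_2-y_1v_1)/v_0$. So each step adds at most one product to the span. The bilinear part of a product of two linear forms has rank at most two. ∎

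### B. Approximant and Interpolation Bases

**Lemma 17.** *The $K$-bilinear map $(F,G)\mapsto FG$ on matrices in $R^{r\times r}$ of degree less than $h/2$ has rank $\Omega\big(r^2mh\,(r\min\{m,h\})^{\omega_0-2}\big)$.*

*Proof.* We have $R\otimes\bar K\cong\bar K^m[x;\sigma]$. After inverting $x$, the periodic matrices in the proof of Lemma 1 identify this ring with $\bar K[y^{\pm1}]^{m\times m}$, where $y=x^m$.

Put $u=\min\{m,\lceil h/8\rceil\}$ and $\lambda=\lceil h/(4m)\rceil$. Consider block diagonal matrices $X,Y$ with $\lfloor m/u\rfloor$ blocks of size $u$, padded with zeros, whose entries are polynomials of degree less than $\lambda$ in $y$. Then $x^{u-1}X$ and $Yx^{u-1}$ are skew polynomials of degree at most
$$2(u-1)+(\lambda-1)m<h/2,$$
and their product determines $XY$ linearly.

Using such elements as entries of $F$ and $G$ gives $\lfloor m/u\rfloor$ independent products of $ru\times ru$ matrices over $\bar K[y]$ of degree less than $\lambda$. Their values at $\lambda$ distinct points can be prescribed freely. So the map restricts to $k\odot\langle ru,ru,ru\rangle$ with $k=\lambda\lfloor m/u\rfloor$.

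If $u=m$, then $ku^2\ge mh/4$. Otherwise $u\ge h/8$, and $ku^2\ge mu/2\ge mh/16$. The claim follows from (5). ∎

Let $\mathsf C_0$ denote $\mathsf C$ with $\omega_0$ in place of $\omega$. The next theorem allows the algorithm to return any reduced basis, so it also covers the weak Popov bases of [1].

**Theorem 18.** *Let $N\ge a\ge4$, and fix any module $V$ as in Problem 3. There is a shift $s$ such that every algebraic algorithm computing an $s$-reduced basis of $\Lambda(v)$ from $v\in V^a$ has cost $\Omega(\mathsf C_0(a,N))$.*

*Proof.* Put $r=\lfloor a/4\rfloor$ and $h=\max\{1,\lfloor N/(2a)\rfloor\}$.

*A family of inputs.* We choose $\epsilon_1,\dots,\epsilon_{3r}\in V$ such that the $x^u\epsilon_i$ with $u<h$ are $L$-linearly independent, and those with $i\le r$ span a submodule.

* In type (A), list the elements $x^{d_j-kh}e_j$ with $1\le k\le\lfloor d_j/h\rfloor$ by increasing $k$, and take the first $3r$. The list has $N\ge a$ elements if $h=1$, and at least $N/h-b\ge a$ otherwise.
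* In type (E), select $h$ coordinates from each of $3r$ groups in the proof of Lemma 4. Let $\epsilon_i$ be an independent vector on the $i$-th selection, extended by zeros.

Split these elements into three columns $E_1,E_2,E_3\in V^r$. For $F,G,H\in R^{r\times r}$ with $\deg F,\deg G<h/2$ and $\deg H<h$, set
$$v=\big(E_1;\ GE_1+E_2;\ E_3;\ FE_2-HE_3;\ 0\big).$$
This input is an affine function of $(F,G,H)$. Let $s$ be $0$ on the first $3r$ positions, $h-1$ on the next $r$, and $h$ on the rest.

The rows of $(FG,\,-F,\,H,\,I_r,\,0)$ lie in $\Lambda(v)$ and have $s$-degree $h-1$. By the choice of the $\epsilon_i$, the $x^uv_i$ with $i\le3r$ and $u<h$ are linearly independent. So a relation of $s$-degree less than $h$ is determined by its fourth block, which is constant. These relations are therefore exactly the $L$-combinations of the displayed rows, and the non-zero ones have $s$-degree $h-1$.

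It follows that every $s$-reduced basis contains $r$ rows of the form $(Z,-Y,X,T,0)$ with
$$T\in\mathrm{GL}_r(L),\qquad Y=TF,\qquad Z=YG,\qquad X=TH.\tag{6}$$
The same holds over every $K_e$.

*Removing the unknown factor $T$.* Consider the generic path of an algorithm of cost $\mathsf T$, with parameters $F,G,H$. There are finitely many choices of $r$ output rows. Hence, for one choice, the equations in (6) hold identically, and $T$ is invertible at some point that follows the path. Let this point be $(F_0,G_0,H_0)$, and fix the random elements at their values there.

Substitute
$$F=F_0+F_1,\qquad G=G_0+G_1,\qquad H=H_0+F_0G_1,$$
where $F_1$ and $G_1$ have degree less than $h/2$ and indeterminate coordinates. This is allowed because $\deg(F_0G_1)<h$, and the input remains affine in the indeterminates. Taking homogeneous parts in (6) gives
$$Y_1=T_0F_1+T_1F_0,\qquad Z_2=Y_2G_0+Y_1G_1,\qquad X_2=T_2H_0+T_1F_0G_1 .$$
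Therefore
$$F_1G_1=T_0^{-1}\big(Z_2-Y_2G_0-X_2+T_2H_0\big).$$
The coordinates of the right-hand side are $\bar K$-linear combinations of quadratic parts of outputs. By Lemma 16, the map $(F_1,G_1)\mapsto F_1G_1$ has rank at most $2\mathsf T$. Lemma 17 finishes the proof, since $r=\Theta(a)$ and $rh=\Theta(N)$. ∎

**Corollary 19.** *Let $a\ge4$, $bd\ge a$, and $N=\min\{a,b\}\,d$. Shifted left approximant bases of order $d$ of $a\times b$ matrices can be computed by an algebraic algorithm of cost $\tilde O(abdm+\mathsf C(a,N))$. Every algebraic algorithm for this problem has cost $\Omega(abdm+\mathsf C_0(a,N))$.*

*Proof.* The upper bound is given by Theorems 6 and 7. For the term $\mathsf C_0$, apply Theorem 18 to the first $\min\{a,b\}$ columns and set the others to zero.

Changing any one of the $abdm$ coordinates of the zero matrix changes its approximant module. On the zero input, each coordinate must therefore be read with probability at least $1/3$. This gives the other term. ∎

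**Remark 20.** The same proofs settle the exponent for Problem 3 when $a=\lceil N^\kappa\rceil$ with fixed $\kappa>1$. Let $\omega(\kappa)\ge\kappa+1$ be the exponent of $\langle n^\kappa,n,n\rangle$, and let $\varepsilon>0$. Every call of Algorithm 1 is then in the dense case of Lemma 5. With rectangular multiplication, a call of dimension $N'$ takes $O(aN'^{\,\omega(\kappa)-\kappa+\varepsilon})$ operations in $L$. The total cost is $\tilde O(mN^{\omega(\kappa)+\varepsilon})$.

Conversely, repeat the proof of Theorem 18 with $h=1$, $r=\lfloor N/4\rfloor$, and $a-3r$ rows in $F$ and $H$. The resulting bilinear map is $m\odot\langle a-3r,r,r\rangle$ over $\bar K$. The rectangular form of (5), namely $\operatorname{brk}(k\odot\langle\lceil n^\kappa\rceil,n,n\rangle)\ge kn^{\omega(\kappa)}$ [25], gives the lower bound $\Omega(mN^{\omega(\kappa)})$.

### C. Decoding

The last bound makes no assumption on the structure of the code or on the decoding principle.

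**Theorem 21.** *Let $\mathcal C\subseteq(K^{\mu\times\eta})^B$ be a $K$-linear code of dimension $\theta B\mu\eta>0$, and let $1\le t<\min\{\mu,\eta\}$. Let $c$ be a uniformly random codeword, and let $E=(U_iV_i)_{i}$ with uniformly random matrices $U_i$ of size $\mu\times t$ and $V_i$ of size $t\times\eta$. Suppose that an algorithm of cost $\mathsf T$ recovers $c$ from $c+E$ with probability at least $2/3$, over every $K_e$. Then*
$$\mathsf T\ \ge\ \frac{\operatorname{brk}\big(B\odot\langle\mu-t,\,t,\,\eta-t\rangle\big)}{2\lceil\theta^{-1}\ln(B\mu\eta)\rceil}.$$
*The same holds if the algorithm returns the message under a linear encoding.*

*Proof.* Consider the generic path for the parameters $c,U_i,V_i$. Its output equals $c$ identically. Choose a point over $\bar K$ at which no divisor vanishes and all $U_i,V_i$ have rank $t$, and fix the random elements there.

Let $y_0$ be the received word at this point. The operations on the path define a rational map $\Psi$ on the whole ambient space, with a Taylor expansion
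$$\Psi(y_0+z)=\Psi(y_0)+\Psi_1(z)+\Psi_2(z)+\cdots .$$
Varying $c$ shows that the linear map $\Psi_1$ has rank at least $\dim\mathcal C$. This is also true if the output is the message.

Choose bases in each block so that $U_i=\binom I0$ and $V_i=(I\ \ 0)$ at the chosen point. The output does not change when the error is varied to
$$\binom{I}{Y_i}\,(I+W_i\ \ X_i)=\begin{pmatrix}I+W_i&X_i\\ Y_i+Y_iW_i&Y_iX_i\end{pmatrix}.$$
The linear part of this identity shows that $\Psi_1$ depends only on the lower right blocks. For $W_i=0$, its quadratic part reads
$$\Psi_1\left(\begin{pmatrix}0&0\\0&Y_iX_i\end{pmatrix}_i\right)=-\Psi_2\left(\begin{pmatrix}0&X_i\\Y_i&0\end{pmatrix}_i\right).$$
By Lemma 16, some $\dim\mathcal C$ independent linear combinations of the entries of the products $Y_iX_i$ form a bilinear map of rank at most $2\mathsf T$.

Index blocks, rows, and columns from zero. Multiply row $j$ of $Y_i$ by $\varepsilon^{(i\mu+j)\eta}$, and column $k$ of $X_i$ by $\varepsilon^k$. The entries of the products then carry distinct powers of $\varepsilon$. Put the linear combinations in echelon form, so that their terms of lowest order involve distinct entries. Divide each combination by its lowest power of $\varepsilon$ and let $\varepsilon\to0$. This gives a set $S$ of $\dim\mathcal C$ entries whose joint computation has border rank at most $2\mathsf T$.

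Permutations of blocks, rows, and columns preserve border rank and act transitively on the entries. A random image of $S$ thus contains any given entry with probability at least $\theta$. By a union bound, some $\lceil\theta^{-1}\ln(B\mu\eta)\rceil$ images cover all entries. Subadditivity of border rank proves the claim. ∎

To compare this with Theorem 9, let all $k_j$ equal $k$, with $k/n$ bounded away from $0$ and $1$, and consider decoding up to half the minimum distance.

For interleaved Gabidulin codes, take $B=1$, $\mu=\ell m$, $\eta=n$, and $t=\lfloor(n-k)/2\rfloor$. Up to a logarithmic factor, every algebraic decoder then costs at least $\operatorname{brk}\langle\ell m,n,n\rangle$. Our cost $(\ell m/n)\,n^\omega$ is that of the same product computed in square blocks.

For linearized Reed–Solomon codes with $B\ge1$ blocks of equal length $\Theta(m)$, take $t=\lfloor(n-k)/(2B)\rfloor$, which is $\Theta(m)$ for large $m$. Then (5) gives the lower bound $\Omega(nm^{\omega_0-1}/\log(nm))$ for bounded $\ell$. Thus the exponent in Theorem 9 is optimal in this range. For $\ell=1$, so is that of the decoders in [1], [14].

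## VI. Conclusion

### A. Summary

Approximant and interpolation bases with $a$ unknown skew polynomials and $N$ constraints can be computed at the cost of Gaussian elimination on an $am\times N$ matrix over $\mathbb F_q$, up to logarithmic factors. For $N\ge a\ge4$, no algebraic algorithm has a smaller exponent. Root finding fits within the same bound. As a result, decoding an $\ell$-interleaved Gabidulin code beyond half its minimum distance has the same soft-$O$ cost as decoding its $\ell$ rows separately.

### B. Open Problems

For growing $\ell$, or for $n\ll m$, our upper and lower bounds for interleaved Gabidulin codes differ by the gap between square and rectangular matrix multiplication. Theorem 18 shows that a faster general algorithm for interpolation bases cannot close this gap, so a faster algebraic decoder would have to use more about its input or avoid computing such a basis. It is also open whether the cost of Theorem 7 can be reached deterministically.
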